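\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, hyperref}

\theoremstyle{definition}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Con}[Thm]{Conjecture}
\newtheorem{Exa}[Thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\iso}{Iso}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\stsys}{stsys}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathcal{H}}

\title{Non-collapsed torus covers without curvature bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that for each $r>0$, every Riemannian $n$-torus $M$ has a finite-sheeted cover of volume at least $\varepsilon(n)r^n$ and diameter at most $2\diam(M)+r$. No curvature bound is needed, and the factor $2$ is optimal. This answers a question of Zamora. We also show that a stronger statement of Kloeckner and Sabourau is false in every dimension $n\geq 3$, and we prove Zamora's conjecture on separated subgroups up to a factor that is polylogarithmic in a doubling constant.
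\end{abstract}

\maketitle

\section{Introduction}

A collapsed Riemannian manifold is often best understood through a cover that is not collapsed, and for compactness arguments one wants this cover to have bounded diameter. Zamora \cite{zamora} proved that an $n$-dimensional torus with $\Ric\geq-(n-1)$ and diameter at most $D$ has a cover of volume at least $\varepsilon(n)$ and diameter at most $D'(n,D)$. His proof is by contradiction and gives no estimate for $D'$. He asked whether the curvature hypothesis can be dropped. Our main result shows that it can, and gives the optimal dependence on $D$.

\begin{Thm}\label{thm:torus}
For each $n\in\mathbb{N}$ there is $\varepsilon(n)>0$ such that if $M$ is a Riemannian manifold homeomorphic to the $n$-dimensional torus and $r>0$, then there is a finite-sheeted cover $M'\to M$ whose lifted metric satisfies
\[ \vol(M')\geq\varepsilon(n)\,r^n,\hspace{2cm}\diam(M')\leq 2\diam(M)+r. \]
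\end{Thm}

In particular, one can take $D'=2D+1$. For $n\geq2$ the factor $2$ cannot be lowered (Example \ref{ex:finger}). The constant $\varepsilon(n)$ is explicit, the volume is already attained in a ball of radius $r$, and the metric need not be Riemannian (Theorem \ref{thm:tower}).

\subsection{The claim of Kloeckner and Sabourau}
Covers of this kind are used in the torus stability theorem of Bru\`e, Naber, and Semola \cite{bns}, where they were taken from \cite[Theorem 4.2]{ks}. The proof of the latter has a gap, found by Rudd and explained in \cite{zamora}, where it is left undecided whether the proof can be repaired. We show that it cannot.

For a Riemannian torus $M$, a point $x\in M$, and $g\in\pi_1(M)\cong\Z^n$, let $|g|_x$ be the least length of a loop at $x$ in the class $g$. The \emph{stable norm} and the \emph{stable systole} are
\[ \|g\|_{st}:=\lim_{k\to\infty}\frac{|kg|_x}{k},\hspace{2cm}\stsys(M):=\min_{g\neq0}\|g\|_{st}. \]
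The statement of \cite[Theorem 4.2]{ks} implies that $M$ has a cover $M'$ with $\diam(M')\leq 6^n\diam(M)$ and $\stsys(M')\geq c(n)\diam(M)$. That of \cite[Theorem 1.2]{ks} gives a cover with the same diameter bound on which $|g|_x-\|g\|_{st}\leq C(n)\diam(M)$. Both are false, whatever the constants.

\begin{Thm}\label{thm:counter}
For each $n\geq3$ there is a sequence of Riemannian $n$-tori $M_i$, with diameters bounded above and away from zero, such that for any covers $M_i'\to M_i$ with $\sup_i\diam(M_i')<\infty$ and any $x_i\in M_i'$,
\[ \stsys(M_i')\to0,\hspace{1.5cm}\sup_{g\in\pi_1(M_i')}\big(|g|_{x_i}-\|g\|_{st}\big)\to\infty. \]
\end{Thm}

\subsection{Separated subgroups}
The covers in \cite{zamora} come from a theorem on $\Z^n$-actions, valid for any Gromov--Hausdorff pre-compact class of simply-connected spaces. The next result makes that theorem effective, and uses only one covering number.

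\begin{Thm}\label{thm:separated}
Let $(X,p)$ be a pointed simply-connected proper geodesic space and $G\leq\iso(X)$ a discrete group with
\[ G\cong\Z^n,\hspace{2cm}\diam(X/G)\leq D. \]
If $B_{6D}(p)$ can be covered by $K\geq2$ balls of radius $D$, then there is a finite-index subgroup $\Gamma\leq G$ with
\[ \diam(X/\Gamma)\leq C(n)\,D\,(\log K)^4 \]
and $d(gx,x)\geq D$ for all $x\in X$ and all non-trivial $g\in\Gamma$.
\end{Thm}

On a pre-compact class, $K$ is bounded for each $D$. If $X$ is an $n$-manifold with $\Ric\geq-(n-1)$, the Bishop--Gromov inequality gives $\log K\leq C(n)(1+D)$. Hence a torus with this curvature bound and diameter at most $D$ has a cover of systole at least $D$ and diameter at most $C(n)D(1+D)^4$.

\subsection{Proof strategy}
By a \emph{geodesic $n$-torus} we mean a geodesic space homeomorphic to the $n$-dimensional torus. Its volume is the $n$-dimensional Hausdorff measure, normalized to agree with the Riemannian volume. We write $\omega_n$ for the volume of the Euclidean unit ball. Theorem \ref{thm:torus} will be derived from the following version of Minkowski's second theorem.

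\begin{Thm}\label{thm:minkowski}
Let $M$ be a geodesic $n$-torus and $q>n$ a prime. Then there are a point $p\in M$ and loops based at $p$, of lengths $\ell_1,\ldots,\ell_n$, whose classes form a basis of $H_1(M;\F_q)$ and such that
\[ \vol(B_t(p))\geq\frac{\omega_n}{4^n\,n!}\prod_{k=1}^n\min\{\ell_k,2t\}\quad\text{for all }t>0. \]
\end{Thm}

These loops may generate a subgroup of huge index in $\pi_1(M)$. However, this index is prime to $q$, so they generate every quotient whose order is a power of $q$. Unwrapping each loop a suitable power of $q$ times therefore gives a cover of controlled diameter, and the inequality says that this cover has large volume.

The topological input for Theorem \ref{thm:minkowski} is a covering theorem. Given $q$, we say that an open set $O\subset M$ has \emph{rank $\leq k$} if for each connected component $U$ of $O$, the image of $H_1(U;\F_q)\to H_1(M;\F_q)$ has dimension at most $k$.

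\begin{Thm}\label{thm:covering}
If $q>n$, the $n$-dimensional torus is not the union of open sets $O_1,\ldots,O_n$ with $O_k$ of rank $\leq k-1$ for each $k$.
\end{Thm}

\subsection{Outline and contents}
Section \ref{sec:lit} discusses earlier work and what remains open, and Section \ref{sec:prelim} lists the results we quote. In Section \ref{sec:loops} we prove Theorems \ref{thm:covering} and \ref{thm:minkowski}. In Section \ref{sec:separated}, which is independent of the other proofs, we prove Theorem \ref{thm:separated} by Fourier analysis on $G$. In Section \ref{sec:covers} we prove Theorems \ref{thm:torus} and \ref{thm:counter}.

\section{Related results and problems}\label{sec:lit}

The closest predecessor of Theorem \ref{thm:minkowski} is due to Balacheff and Karam \cite{bk} (see also \cite{bkp}). Building on \cite{guth-systolic}, they showed that a Riemannian torus has $n$ closed geodesics that form a basis of $H_1(M;\F_2)$ and whose lengths have product at most $n^n\vol(M)$. Their theorem can be inserted in the argument of Section \ref{sec:covers}. This already removes the curvature hypothesis, with the weaker bound $(2n+2)\diam(M)+r$. The new feature of Theorem \ref{thm:minkowski} is that all the loops pass through one point, around which the volume is found. This is what gives the optimal factor $2$.

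Our proof of Theorem \ref{thm:minkowski} uses the almost minimal separating sets of Papasoglu \cite{papasoglu} and Nabutovsky \cite{nabutovsky}. We constrain the rank of the pieces instead of their diameter. Theorem \ref{thm:covering} is in the spirit of the Lebesgue-type theorems of \cite{karasev, matdinov}.

Zamora proposed the following route to the curvature-free problem \cite[Section 2]{zamora}.

\begin{Con}[Zamora]\label{con:general}
In the setting of Theorem \ref{thm:separated}, one can choose $\Gamma$ with $d(gp,p)\geq D$ for all non-trivial $g\in\Gamma$, and with $\diam(X/\Gamma)$ bounded in terms of $n$ and $D$ only.
\end{Con}

We do not settle this conjecture. Theorem \ref{thm:torus} bypasses it, and Theorem \ref{thm:separated} proves it up to the factor $(\log K)^4$. The loss occurs at one place: the short elements of $G$ are only shown to fill a proportion $K^{-C(n)}$ of $G/\Gamma$. A proportion depending only on $n$ would give the conjecture.

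Burago \cite{burago} proved that $|g|_x-\|g\|_{st}$ is bounded on each Riemannian torus. Cerocchi and Sambusetti \cite{cs} bounded it in terms of the dimension, the diameter, and the asymptotic volume, and showed that for general length spaces the first two do not suffice. Whether they suffice for Riemannian tori was left open in \cite{ks}. Theorem \ref{thm:counter} with $M_i'=M_i$ shows that they do not when $n\geq 3$. In particular, Conjecture \ref{con:general} cannot be reduced to a uniform comparison with the stable norm, even for tori.

\section{Preliminaries}\label{sec:prelim}

Balls $B_t(x)$ are open, and $S_t(x):=\{y\mid d(x,y)=t\}$. Abelian groups are written additively, and $jA$ denotes the $j$-fold sumset $A+\cdots+A$ of a finite set $A$.

\subsection{Hausdorff measure}
Let $\HH^k$ be the Hausdorff measure defined by the sums $\sum_j(\diam E_j)^k$, with no normalizing constant. Thus $\HH^0$ is the counting measure and $\vol=2^{-n}\omega_n\HH^n$. The following is a case of \cite[2.10.25]{federer}.

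\begin{Thm}[Eilenberg]\label{thm:eilenberg}
If $Y$ is a subset of a compact metric space, $x$ is a point of that space, and $k\geq1$, then
\[ \int^*_{(0,\infty)}\HH^{k-1}(Y\cap S_t(x))\,dt\leq\HH^k(Y). \]
\end{Thm}

\subsection{Group theory}
For the next result see \cite[Theorem I.8.10]{bh}.

\begin{Thm}[Macbeath]\label{thm:macbeath}
Let a group $G$ act by homeomorphisms on a simply-connected space $X$, and let $U\subset X$ be open and path-connected with $GU=X$. Then $G$ is presented by the generating set $T=\{g\mid gU\cap U\neq\emptyset\}$ and the relations $ab=c$ that hold in $G$ with $a,b,c\in T$.
\end{Thm}

\begin{Lem}\label{lem:basis}
A lattice in an $n$-dimensional normed space has a basis $b_1,\ldots,b_n$ such that $|x_i|\,|b_i|\leq C_1(n)\,\big|\sum_jx_jb_j\big|$ for all $x\in\R^n$ and all $i$.
\end{Lem}

\begin{proof}
By John's theorem we may assume the norm is Euclidean. For a reduced basis, $\prod_j|b_j|$ is at most $C(n)$ times the covolume (see \cite{cassels}). So each $b_i$ is at distance at least $|b_i|/C(n)$ from the span of the others.
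\end{proof}

\subsection{Fourier analysis and sieves}
A \emph{character} of an abelian group is a homomorphism $\chi$ to $\R/\Z$, and $\|\cdot\|$ is the distance to $0$ in $\R/\Z$. For a finitely supported probability measure $\mu$ we set $\hat\mu(\chi):=\sum_g\mu(g)e^{2\pi\sqrt{-1}\chi(g)}$. We need the following result from \cite{chang} (see also \cite[Chapter 4]{tao-vu}).

\begin{Thm}[Chang]\label{thm:chang}
Let $Q$ be a finite abelian group and $\mu$ the uniform measure on a set $A\subset Q$ with $|A|\geq e^{-w}|Q|$, where $w\geq1$. Then there are characters $\chi_1,\ldots,\chi_k$, with $1\leq k\leq Cw$ for an absolute constant $C$, such that each $\chi$ with $|\hat\mu(\chi)|\geq1/2$ is a combination of them with coefficients in $\{-1,0,1\}$.
\end{Thm}

We also need a classical sieve estimate (see \cite[Chapter III.6]{tenenbaum}).

\begin{Thm}\label{thm:sieve}
There is an absolute constant $c_0\in(0,1)$ such that for $2\leq z\leq x$, at least $c_0x/\log z$ integers in $(x,2x]$ have no prime factor $\leq z$.
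\end{Thm}

\section{Short loops at a common point}\label{sec:loops}

In this section $M$ is a geodesic $n$-torus and $q>n$ is a prime.

\begin{proof}[Proof of Theorem \ref{thm:covering}]
Assume $M=O_1\cup\cdots\cup O_n$ with $O_k$ of rank $\leq k-1$. Take a triangulation so fine that each simplex lies in some $O_k$, and order its vertices. Let $\Sigma_k$ be the subcomplex formed by the closed simplices contained in $O_k$, and let $F$ be the algebraic closure of $\F_q$.

For each component $U$ of $\Sigma_k$, the restriction map $H^1(M;F)\to H^1(U;F)$ has some rank $r_U\leq k-1$. The condition that $\alpha_1,\ldots,\alpha_{r_U}$ have linearly independent restrictions to $U$ is a non-empty Zariski open condition on a basis $\alpha_1,\ldots,\alpha_n$ of $H^1(M;F)$. Since $F$ is infinite, one basis satisfies all of these finitely many conditions. Then for each $k$ and each component $U$ of $\Sigma_k$ there are $c_i^U\in F$ with
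\[ \alpha_k|_U=\sum_{i<k}c_i^U\alpha_i|_U. \]

We now choose, by induction on $k$, simplicial cocycles $a_k$ representing $\alpha_k$ for which these relations hold at the level of cochains. Let $b$ be any cocycle representing $\alpha_k$. On each component $U$ of $\Sigma_k$ we have $b-\sum_{i<k}c_i^Ua_i=\delta\phi_U$ for some $0$-cochain $\phi_U$. Let $\phi$ equal $\phi_U$ on each $U$ and vanish at all other vertices, and set $a_k:=b-\delta\phi$. Then $a_k=\sum_{i<k}c_i^Ua_i$ on the edges of $U$.

Consider the cocycle
\[ c:=\sum_{\pi\in\mathfrak{S}_n}\operatorname{sgn}(\pi)\,a_{\pi(1)}\smile\cdots\smile a_{\pi(n)}. \]
Its value on an ordered simplex $[v_0,\ldots,v_n]$ is $\det\big(a_i([v_{j-1},v_j])\big)_{i,j}$. The simplex lies in some $\Sigma_k$, so the $k$-th row of this matrix is a combination of the preceding ones. Hence $c=0$. On the other hand, $c$ represents $n!\,\alpha_1\smile\cdots\smile\alpha_n$. This class is non-zero because $H^*(M;F)$ is the exterior algebra on $H^1(M;F)$ and $q>n$. This is a contradiction.
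\end{proof}

Let $G=\pi_1(M)\cong\Z^n$ act on the universal cover $\tilde M$, and identify $H_1(M;\F_q)$ with $G/qG$. Since $G$ is abelian, $|g|_x=d(g\tilde x,\tilde x)$ for every lift $\tilde x$ of $x$. For $1\leq k\leq n$, let $\lambda_k(x)$ be the least $\ell$ such that the elements with $|g|_x\leq\ell$ span a subspace of $G/qG$ of dimension at least $k$. The functions $0<\lambda_1\leq\cdots\leq\lambda_n$ are $2$-Lipschitz.

\begin{Lem}\label{lem:ball}
If $0<t\leq\lambda_k(x)/2$, then $B_t(x)$ has rank $\leq k-1$.
\end{Lem}

\begin{proof}
A loop in $B_t(x)$ lies in $B_s(x)$ for some $s<t$. Let $g$ be its class. Along a lift of the loop, take points $y_0,\ldots,y_J=gy_0$ with $d(y_{j-1},y_j)<2(t-s)$. Choose $h_j\in G$ with $d(h_j\tilde x,y_j)<s$ and $h_J=h_0+g$. Then $g$ is the sum of the elements $h_j-h_{j-1}$, and $|h_j-h_{j-1}|_x<2t\leq\lambda_k(x)$. The elements $h$ with $|h|_x<\lambda_k(x)$ span a subspace of dimension at most $k-1$.
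\end{proof}

Given compact sets $Z\subset Y\subset M$, we say that $Z$ is a \emph{$k$-cut} of $Y$ if $Y\setminus Z$ is contained in an open subset of $M$ of rank $\leq k-1$.

\begin{Lem}\label{lem:cut}
Let $1\leq k\leq n$, $\delta>0$, and let $Y\subset M$ be compact with $\HH^k(Y)<\infty$. Then $Y$ has a $k$-cut $Z$ such that $\HH^{k-1}(Z)<\infty$ and
\[ \HH^{k-1}(Z\cap B_t(x))\leq\HH^{k-1}(Y\cap S_t(x))+\delta \]
for all $x\in M$ and $0<t\leq\lambda_k(x)/2$.
\end{Lem}

\begin{proof}
By Theorem \ref{thm:eilenberg} and compactness, $M$ is covered by finitely many balls $B_{t_j}(x_j)$ with $t_j\leq\lambda_1(x_j)/2$ and $\HH^{k-1}(Y\cap S_{t_j}(x_j))<\infty$. Each component of $M\setminus\bigcup_jS_{t_j}(x_j)$ lies in one of these balls. So by Lemma \ref{lem:ball}, $Y\cap\bigcup_jS_{t_j}(x_j)$ is a $k$-cut of finite measure.

Let $Z$ be a $k$-cut whose measure is within $\delta$ of the infimum over all $k$-cuts, and let $O\supset Y\setminus Z$ be open of rank $\leq k-1$. For $x$ and $t$ as in the statement, set
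\begin{gather*}
Z':=(Z\setminus B_t(x))\cup(Y\cap S_t(x)),\\
O':=B_t(x)\cup\{y\in O\mid d(x,y)>t\}.
\end{gather*}
Then $Z'$ is compact and $Y\setminus Z'\subset O'$. The set $O'$ is a disjoint union of two open sets of rank $\leq k-1$, so $Z'$ is a $k$-cut. Hence $\HH^{k-1}(Z)\leq\HH^{k-1}(Z')+\delta$, which gives the inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:minkowski}]
At any point $p$, one can successively pick $g_1,\ldots,g_n\in G$ that are independent modulo $q$ and satisfy $\ell_k:=|g_k|_p\leq\lambda_k(p)$. It is therefore enough to find $p$ with
\begin{equation}\label{eq:goal}
\HH^n(B_t(p))\geq\frac1{n!}\prod_{k=1}^n\min\{t,\lambda_k(p)/2\}\quad\text{for all }t>0.
\end{equation}
If $\HH^n(M)=\infty$, then by compactness all balls around some point have infinite measure. So assume $\HH^n(M)<\infty$.

Fix $\delta>0$. Lemma \ref{lem:cut} gives compact sets $M=Y_n\supset\cdots\supset Y_0$, where $Y_{k-1}$ is a $k$-cut of $Y_k$ satisfying the inequality of that lemma. Each $Y_k\setminus Y_{k-1}$ lies in an open set of rank $\leq k-1$, so $Y_0\neq\emptyset$ by Theorem \ref{thm:covering}. Pick $x\in Y_0$ and set
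\[ v_k(t):=\HH^k(Y_k\cap B_t(x)),\hspace{1.5cm}\rho_k(t):=\min\{t,\lambda_k(x)/2\}. \]
Then $v_0(t)\geq1$, and Theorem \ref{thm:eilenberg} gives
\begin{equation}\label{eq:recursion}
v_k(t)\geq\int_0^{\rho_k(t)}(v_{k-1}(s)-\delta)\,ds.
\end{equation}
For $i<k$, the function $\rho_i$ is concave, vanishes at $0$, and satisfies $\rho_i(\rho_k(t))=\rho_i(t)$. Thus $\rho_i(s)\geq s\rho_i(t)/\rho_k(t)$ for $0\leq s\leq\rho_k(t)$, and
\[ \int_0^{\rho_k(t)}\prod_{i<k}\rho_i(s)\,ds\geq\frac1k\prod_{i\leq k}\rho_i(t). \]
By induction on $k$, this and \eqref{eq:recursion} yield
\[ \HH^n(B_t(x))=v_n(t)\geq\frac1{n!}\prod_{k=1}^n\rho_k(t)-C\delta\quad\text{for all }t>0, \]
where $C$ depends only on $n$ and $\max_M\lambda_n$.

Let $\delta\to0$ along a sequence for which the points $x$ converge to some $p$. If $s<t$, then eventually $B_s(x)\subset B_t(p)$. Since the $\lambda_k$ are continuous, passing to the limit and then letting $s\to t$ proves \eqref{eq:goal}.
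\end{proof}

\section{Proof of the separated subgroup theorem}\label{sec:separated}

We begin with two arithmetic lemmas. The first selects a modulus.

\begin{Lem}\label{lem:modulus}
Let $m\geq2$, $L\in\mathbb{N}$, and $A\subset\Z\cap[-L,L]$ with $L\leq e^m|A|$. Then there is a positive integer $N\leq2L+1$ that divides no non-zero element of $A$, and such that $A$ meets at least $cN/m^2$ residue classes modulo $N$. Here $c>0$ is an absolute constant.
\end{Lem}

\begin{proof}
Set $x:=24m^2|A|/c_0$ and $z:=e^m$. If $2L+1\leq2x$, then $N=2L+1$ works. Otherwise, let $\mathcal R$ be the set of integers in $(x,2x]$ with no prime factor $\leq\min\{x,z\}$. By Theorem \ref{thm:sieve}, $|\mathcal R|\geq c_0x/m$.

We claim that an integer $y$ with $0<|y|\leq2L$ has at most $3m$ divisors in $\mathcal R$. Note that $|y|\leq xz$. If $x\leq z$, then $\mathcal R$ consists of primes, and the claim follows from $|y|\leq e^{2m}$. If $x>z$, then any two elements $N>N'$ of $\mathcal R$ have least common multiple $N'\cdot N/\gcd(N,N')>xz$, so at most one of them divides $y$.

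Thus a uniformly random $N\in\mathcal R$ divides such a $y$ with probability at most $1/(8|A|)$. The probability that $N$ divides some non-zero element of $A$ is then at most $1/8$. The expected number of ordered pairs of distinct elements of $A$ that are congruent modulo $N$ is at most $|A|/8$. So some $N\in\mathcal R$ divides no non-zero element of $A$ and produces at most $|A|/2$ such pairs. Then $A$ meets at least $|A|/2$ classes, while $N\leq2x<2L+1$.
\end{proof}

The second lemma is a variant of the Bogolyubov--Chang argument \cite{chang}.

\begin{Lem}\label{lem:diameter}
Let $Q$ be a finite abelian group, $w\geq2$ an integer, and $A\subset Q$ a set with $0\in A$ and $|A|\geq e^{-w}|Q|$. Assume that for each non-trivial character $\chi$ there is $a\in A$ with $\|\chi(a)\|\geq\eta>0$. Then $Q=\ell A$ for some $\ell\leq C(\eta)w^4$.
\end{Lem}

\begin{proof}
Let $\mu$ and $\chi_1,\ldots,\chi_k$ be as in Theorem \ref{thm:chang}, and set
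\[ \phi:=(\chi_1,\ldots,\chi_k):Q\to(\R/\Z)^k,\hspace{1.5cm}J:=\lceil2k/\eta\rceil. \]
Choose a maximal list $a_1,\ldots,a_s\in A$ such that the images under $\phi$ of its $2^s$ subset sums are pairwise at sup-distance at least $1/J$. Then $2^s\leq J^k$, so $s\leq C(\eta)w\log w$. By maximality, for each $a\in A$ there are $\epsilon_i\in\{-1,0,1\}$ such that $\phi(a+\sum_i\epsilon_ia_i)$ is within $1/J$ of $0$. Consequently, if $|\hat\mu(\chi)|\geq1/2$, then
\[ \|\chi(a)\|\leq\sum_{i=1}^s\|\chi(a_i)\|+\frac\eta2\quad\text{for all }a\in A. \]
If in addition $\chi\neq0$, it follows that $\|\chi(a_i)\|\geq\eta/(2s)$ for some $i$.

Let $t:=\lceil2s/\eta\rceil$, and let $\nu_i$ be the distribution of $ja_i$ for $j$ uniform in $\{0,\ldots,t-1\}$. Summing a geometric series gives $|\hat\nu_i(\chi)|\leq1/(2t\|\chi(a_i)\|)$. Hence $\nu:=\mu*\nu_1*\cdots*\nu_s$ satisfies $|\hat\nu(\chi)|\leq1/2$ for every $\chi\neq0$. Since also $|\hat\nu|\leq|\hat\mu|$, Parseval's identity gives
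\[ \sum_{\chi\neq0}|\hat\nu(\chi)|^{2w+2}\leq4^{-w}\sum_\chi|\hat\mu(\chi)|^2=4^{-w}\frac{|Q|}{|A|}<1. \]
By Fourier inversion, $\nu^{*(2w+2)}$ is positive everywhere. As $\nu$ is supported in $(1+st)A$, we can take $\ell=(2w+2)(1+st)\leq C(\eta)w^4$.
\end{proof}

For the rest of the section we work in the setting of Theorem \ref{thm:separated}, and $C$ denotes constants that depend only on $n$. Consider the finite symmetric set
\[ T:=\{g\in G\mid d(gp,p)<3D\}. \]
Theorem \ref{thm:macbeath} applies to $T$, with $U=B_{3D/2}(p)$. In particular $T$ generates $G$, so $|\theta|_T:=\max_{t\in T}|\theta(t)|$ is a norm on $\Hom(G,\R)$.

Take a basis $b_1,\ldots,b_n$ of $\Hom(G,\Z)$ given by Lemma \ref{lem:basis} for this norm. Use it to identify $G$ with $\Z^n$, with standard basis $e_1,\ldots,e_n$, and set $L_i:=|b_i|_T\in\mathbb{N}$. Then
\begin{equation}\label{eq:box}
T\subset\prod_{i=1}^n[-L_i,L_i],\hspace{1.5cm}|\theta(e_i)|\leq\frac{C_1|\theta|_T}{L_i}.
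\end{equation}
Simple-connectedness enters through the following lemma.

\begin{Lem}\label{lem:lift}
If a character $\chi$ of $G$ satisfies $\|\chi(t)\|<1/3$ for all $t\in T$, then it lifts to some $\theta\in\Hom(G,\R)$ with $|\theta|_T=\max_{t\in T}\|\chi(t)\|$.
\end{Lem}

\begin{proof}
For $t\in T$, let $\theta(t)\in(-1/3,1/3)$ represent $\chi(t)$. If $a,b,a+b\in T$, then $\theta(a)+\theta(b)-\theta(a+b)$ is an integer of absolute value less than $1$, so it is zero. By Theorem \ref{thm:macbeath}, $\theta$ extends to a homomorphism.
\end{proof}

The Fourier estimate in the next proof follows an argument of Green and Ruzsa \cite{green-ruzsa}.

\begin{Lem}\label{lem:volume}
$L_1\cdots L_n\leq Ce^{7K^2}|T|$.
\end{Lem}

\begin{proof}
The points $gp$ with $g\in2T$ lie in $B_{6D}(p)$, and if two of them lie in one ball of radius $D$, the corresponding elements differ by an element of $T$. So $2T\subset E+T$ for some set $E$ with $|E|\leq K$. It follows that $|2T|\leq K|T|$. It also follows that $jT\subset(j-1)E+T$, and hence $|jT|\leq j^K|T|$ for all $j\geq1$.

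Let $\mu$ be the uniform measure on $2T$, and let $\mathcal B$ be the set of characters of $G$ with $|\hat\mu(\chi)|\geq1-1/(4K)$. Fix $\chi\in\mathcal B$, write $f:=e^{2\pi\sqrt{-1}\chi}$, and set $\zeta:=\hat\mu(\chi)/|\hat\mu(\chi)|$. Then
\[ \sum_{a\in2T}|f(a)-\zeta|^2=2\,|2T|\,(1-|\hat\mu(\chi)|)\leq\frac{|T|}2. \]
For $t\in T$, both $T$ and $T+t$ lie in $2T$, so
\[ |T|\,|f(t)-1|^2=\sum_{a\in T}|f(a+t)-f(a)|^2\leq2|T|. \]
Thus $\|\chi(t)\|\leq1/4$. By Lemma \ref{lem:lift} and \eqref{eq:box}, the Haar probability measure $\beta$ of $\mathcal B$ is at most $C/(L_1\cdots L_n)$.

On the other hand, the Cauchy--Schwarz inequality and Parseval's identity give
\[ \frac1{(2j)^K|T|}\leq\sum_g\mu^{*j}(g)^2=\int|\hat\mu|^{2j}\leq\beta+\Big(1-\frac1{4K}\Big)^{2j-2}\frac1{|T|}. \]
Taking $j=100K^3$, we obtain $\beta|T|\geq e^{-6K^2}-e^{-49K^2}\geq e^{-7K^2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:separated}]
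Let $G_i:=\langle e_1,\ldots,e_i\rangle$, and let $A_i\subset[-2L_i,2L_i]$ be the set of $i$-th coordinates of the elements of $2T\cap G_i$. Among the elements of $T$ whose last $n-i$ coordinates are prescribed, the $i$-th coordinate takes at most $|A_i|$ values. Hence $|T|\leq\prod_i|A_i|$. Since $|A_j|\leq5L_j$ for all $j$, Lemma \ref{lem:volume} gives $2L_i\leq e^m|A_i|$ with $m=CK^2$.

Applying Lemma \ref{lem:modulus} to each $A_i$, we get integers $N_i\leq5L_i$. Set
\[ \Gamma:=N_1\Z\times\cdots\times N_n\Z,\hspace{1.5cm}Q:=G/\Gamma. \]
The last non-zero coordinate of a non-zero element of $T$ lies in the corresponding $A_i$, so it is not divisible by $N_i$. Thus $\Gamma\cap T=\{0\}$. Since $G$ is abelian, for all $x\in X$ and $g\in\Gamma\setminus\{0\}$ we have
\[ d(gx,x)\geq d(gp,p)-2D\geq D. \]

To bound the diameter, we check the hypotheses of Lemma \ref{lem:diameter} for the image $A$ of $(2n)T$ in $Q$. Choose sets $E_i\subset2T\cap G_i$ with $|E_i|\geq cN_i/m^2$, whose elements have distinct $i$-th coordinates modulo $N_i$. The sums $u_1+\cdots+u_n$ with $u_i\in E_i$ are distinct modulo $\Gamma$, as one sees from the last index at which two choices differ. So $|A|\geq(c/m^2)^n|Q|$, and we can take $w\leq C\log K$.

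Next, let $\eta:=\min\{1/3,1/(5C_1)\}$, and let $\chi$ be a character of $Q$ with $\|\chi(t)\|<\eta$ for all $t\in T$. By Lemma \ref{lem:lift} and \eqref{eq:box}, it lifts to $\theta\in\Hom(G,\R)$ with $|\theta(e_i)|<1/(5L_i)\leq1/N_i$. Since $N_i\theta(e_i)\in\Z$, we get $\theta=0$, so $\chi$ is trivial.

Lemma \ref{lem:diameter} now gives $G=\Gamma+(2n\ell)T$ with $\ell\leq C(\log K)^4$. Therefore $\diam(X/\Gamma)\leq(2+6n\ell)D$.
\end{proof}

\section{Torus covers}\label{sec:covers}

Theorem \ref{thm:torus} is contained in the following statement.

\begin{Thm}\label{thm:tower}
Let $M$ be a geodesic $n$-torus and $\varepsilon(n):=\omega_n/(n!\,(8n^2)^n)$. Then there are a point $p\in M$ and finite-sheeted covers $(M_r,p_r)\to(M,p)$, for $r>0$, such that
\begin{gather*}
\diam(M_r)\leq2\diam(M)+r,\\
\vol(B_t(p_r))\geq\varepsilon(n)\,t^n\quad\text{for all }0<t\leq r.
\end{gather*}
\end{Thm}

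\begin{proof}
By Bertrand's postulate there is a prime $q$ with $n<q\leq2n$. Let $p$ and $\ell_1,\ldots,\ell_n$ be given by Theorem \ref{thm:minkowski}, and let $g_1,\ldots,g_n\in G=\pi_1(M)$ be the classes of the loops. Given $r>0$, let $a_k\geq0$ be the least integer with $q^{a_k+1}\ell_k>r/n$. Then
\begin{equation}\label{eq:ak}
q^{a_k}\min\{\ell_k,r\}\geq\frac r{nq},\hspace{1cm}\text{and}\quad q^{a_k}\ell_k\leq\frac rn\ \text{ if }a_k\geq1.
\end{equation}
Set $a:=\max_ka_k$ and
\[ \Gamma_r:=\langle q^{a_1}g_1,\ldots,q^{a_n}g_n\rangle+q^aG,\hspace{1.5cm}M_r:=\tilde M/\Gamma_r. \]
Let $p_r\in M_r$ be the image of a fixed lift $\tilde p\in\tilde M$ of $p$.

The determinant of $g_1,\ldots,g_n$ is prime to $q$, so these elements form a basis of the free $\Z/q^a$-module $G/q^aG$. Hence $G/\Gamma_r\cong\bigoplus_k\Z/q^{a_k}$, and each class has a representative $\sum_kc_kg_k$ with $|c_k|\leq q^{a_k}/2$. In particular $c_k=0$ when $a_k=0$. By \eqref{eq:ak}, this representative moves $\tilde p$ by at most $r/2$. So any two preimages of $p$ in $M_r$ are within $r/2$ of each other, which gives the diameter bound.

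For the same reason, $B_r(p_r)$ contains the full preimage of $B_{r/2}(p)$. By Theorem \ref{thm:minkowski} and \eqref{eq:ak},
\begin{align*}
\vol(B_r(p_r))&\geq|G/\Gamma_r|\,\vol(B_{r/2}(p))\\
&\geq\frac{\omega_n}{4^n\,n!}\prod_{k=1}^nq^{a_k}\min\{\ell_k,r\}\geq\varepsilon(n)\,r^n.
\end{align*}
Finally, the $a_k$ are non-decreasing in $r$, so $\Gamma_r\leq\Gamma_t$ for $t\leq r$. The covering map $M_r\to M_t$ is $1$-Lipschitz and sends $B_t(p_r)$ onto $B_t(p_t)$. Hence $\vol(B_t(p_r))\geq\vol(B_t(p_t))\geq\varepsilon(n)t^n$.
\end{proof}

Passing to the universal cover, one recovers the torus case of Guth's volume estimate \cite[Corollary 3]{guth-balls}, which was an ingredient of \cite{zamora}.

\begin{Exa}\label{ex:finger}
Let $n\geq2$ and $v,L>0$. In a small flat torus, change the metric on an embedded ball $B$ so that it becomes a thin finger, with a point $x$ at distance $L$ from $\partial B$. One can arrange that the resulting torus $M$ has $\vol(M)<v$ and $\diam(M)\leq L+1$. A cover $M'$ with $\vol(M')\geq v$ has at least two sheets. Two lifts of $x$ then lie in disjoint lifts of $B$, so
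\[ \diam(M')\geq2L\geq2\diam(M)-2. \]
Since $L$ is arbitrary, the factor $2$ in Theorem \ref{thm:torus} cannot be replaced by a smaller one, even if $\varepsilon(n)$ is decreased.
\end{Exa}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
We construct Riemannian $n$-tori $M_i$ with the following properties, where $C$ and $\rho$ are positive constants independent of $i$:
\begin{enumerate}
\item $\diam(M_i)\leq C$, and $M_i$ has a $\rho/10$-dense subset with at most $Ci$ points.
\item Every loop in $M_i$ of length less than $\rho$ is contractible.
\item There is a non-zero $u\in\pi_1(M_i)$ with $\|u\|_{st}\leq C2^{-i}$.
\end{enumerate}
These properties persist, with other constants, under products with a fixed flat torus. So it is enough to construct the $M_i$ for $n=3$.

Let $V\subset\mathbb{T}^3$ be a smooth closed solid torus whose core represents a non-zero class $u$. Let $h$ be a smooth embedding of a neighborhood of $V$ into the interior of $V$ that sends the core to a curve winding twice around $V$. Choose a metric $\sigma$ on $\mathbb{T}^3$ for which $h$ is an isometry near $\partial V$. With $W:=V\setminus\operatorname{int}h(V)$, decompose $\mathbb{T}^3$ into the connected pieces
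\[ P_0:=\mathbb{T}^3\setminus\operatorname{int}V,\qquad P_j:=h^{j-1}(W)\ \ (1\leq j\leq i),\qquad P_{i+1}:=h^i(V). \]
Define a smooth metric $\sigma_i$ to be $\sigma$ on $P_0$ and $(h^{j-1})_*\sigma$ on $P_j$ for $1\leq j\leq i+1$.

The pieces fall into three isometry types, independent of $i$, and so do the unions $P_j\cup P_{j+1}$. A loop shorter than the distance between the two boundary components of $W$ lies in one of these unions. So there is $\rho>0$, independent of $i$, such that all loops of $\sigma_i$-length less than $10\rho$ are contractible.

Let $\gamma$ be a minimizing $\sigma_i$-geodesic from $P_0$ to $P_{i+1}$, and let $U_t$ be its open $t$-neighborhood for $\sigma_i$. Every rectifiable loop in $U_{2\rho}$ is contractible in $\mathbb{T}^3$. Indeed, divide it into arcs of length at most $\rho$, and join the division points to $\gamma$ by segments shorter than $2\rho$. As $\gamma$ is minimizing, consecutive feet are less than $5\rho$ apart along $\gamma$. The resulting quadrilaterals are shorter than $10\rho$, so the loop is homotopic into $\gamma$.

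Let $M_i:=(\mathbb{T}^3,\varphi_i^2\sigma_i)$, where $0<\varphi_i\leq1$ is smooth, equals $1$ outside $U_\rho$, and is so small along $\gamma$ that $\gamma$ gets length at most $1$. Since $\gamma$ meets each of the $i+2$ pieces, (1) holds. A loop in $M_i$ of length less than $\rho$ either misses $U_\rho$, and so has $\sigma_i$-length less than $\rho$, or stays in $U_{2\rho}$. This proves (2). The core of $P_{i+1}$ has bounded length and represents $2^iu$, which proves (3).

We now derive the theorem from (1)--(3). By (2), $\diam(M_i)\geq\rho/2$. Fix $R>0$ and $x\in M_i$, and let $J:=\lceil10R/\rho\rceil$. Divide a loop at $x$ of length at most $R$ into $J$ arcs of length at most $\rho/10$. Record, for each division point, a nearest point of the subset in (1). Two loops with the same record differ by a product of conjugates of loops of length at most $6\rho/10$, so they are homotopic by (2). Therefore
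\begin{equation}\label{eq:count}
\#\{g\in\pi_1(M_i)\mid|g|_x\leq R\}\leq(Ci)^J.
\end{equation}

Let $M_i'\to M_i$ be covers of diameter at most $R$, and let $k_i$ be their degrees. By \eqref{eq:count}, $k_i\leq(Ci)^J$. The class $k_iu$ lies in $\pi_1(M_i')$, so
\[ \stsys(M_i')\leq C(Ci)^J2^{-i}\to0. \]
Moreover, the classes $jk_iu$ with $0\leq j\leq2^i/k_i$ all lie in $\pi_1(M_i')$ and have stable norm at most $C$. Their number grows faster than any power of $i$. Since \eqref{eq:count} holds for every radius, the maximum of $|jk_iu|_{x_i}$ over these $j$ tends to infinity.
\end{proof}

\end{document}
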